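\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[mathscr]{eucal}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cSet}{\mathsf{cSet}}
\newcommand{\sSet}{\mathsf{sSet}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Ho}{\mathrm{Ho}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Cyl}{\mathrm{Cyl}}
\newcommand{\Cube}{\square}
\newcommand{\Q}{\mathscr{Q}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\iso}{\cong}

\begin{document}
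\title{Cubical counterparts of model structures on simplicial sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kapulkin, Lindsey, and Wong embedded simplicial sets co-reflectively into cubical sets with connections and transferred model structures along the embedding, at the price of having few cofibrant objects. We study when the transfer can be made with all monomorphisms as cofibrations. It suffices that one explicit family of collapse maps consist of weak equivalences, and this is also necessary whenever $\Delta^1$ is fibrant. In particular, quasi-$2$-Segal sets have such a cubical model, while the minimal model structure has none. We also prove the original transfer theorem without cofibrant generation, assuming only that the acyclic cofibrations are monomorphisms.
\end{abstract}

\maketitle

Simplicial sets present many homotopy theories, and one would like to know which of them can be presented equally well by cubical sets. Kapulkin, Lindsey, and Wong \cite{KLW} gave a general answer. They constructed an adjunction $\Q \colon \sSet \rightleftarrows \cSet : \! \int$ with $\Q$ fully faithful, where $\cSet$ is the category of cubical sets with connections. They then proved that every cofibrantly generated model structure on $\sSet$ whose cofibrations are monomorphisms right induces a Quillen equivalent one on $\cSet$ \cite[Thm.~4.1]{KLW}. In the resulting model structures, however, not even the square is cofibrant.

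In practice one wants a \emph{Cisinski model structure}, that is, a cofibrantly generated one whose cofibrations are exactly the monomorphisms. Given a Cisinski model structure on $\sSet$, let us call a Cisinski model structure on $\cSet$ a \emph{cubical counterpart} of it if $\Q \dashv \int$ is a Quillen equivalence between the two. The Grothendieck model structure is a counterpart of the Quillen model structure (see \cite{Cis} and \cite[Prop.~5.3]{KLW}). Doherty, Kapulkin, Lindsey, and Sattler \cite{DKLS} constructed a counterpart of the Joyal model structure, and counterparts of its localizations follow formally. Later comparisons add markings \cite{DKM} or change the box category \cite{Doh1,Doh2,HR}. These results concern theories in which edges can be composed. They do not cover model structures with fewer weak equivalences than Joyal's, such as those of Feller \cite{Fel1,Fel2}.

\subsection*{Contributions.} Our main result is Theorem~\ref{thm:main}. For $0<i<n$, let $\Pi^n_i$ be the $n$-simplex whose face $\{i,\ldots,n\}$ has been made degenerate along its first edge. We show that a Cisinski model structure on $\sSet$ has a cubical counterpart as soon as the collapse maps $\Pi^n_i \to \Delta^{n-1}$ are weak equivalences, and that triangulation is then an inverse Quillen equivalence. If $\Delta^1$ is fibrant, as it is in every model structure that localizes to Joyal's, this condition is also necessary. Thus quasi-$2$-Segal sets have a cubical counterpart and the minimal model structure has none. Without fibrancy of $\Delta^1$ the condition is no longer necessary (Example~\ref{ex:boolean}), and we do not give a characterization in that case.

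We also weaken the hypotheses of \cite[Thm.~4.1]{KLW} itself. By Theorem~\ref{thm:right}, cofibrant generation is not needed, and only the acyclic cofibrations have to be monomorphisms. This last assumption cannot be omitted (Example~\ref{ex:no-right}).

\subsection*{Organization.} Section~\ref{sec:prelims} fixes notation and recalls the results we use. Section~\ref{sec:admissible} states the main theorem and introduces the homotopies used in its proof. Sufficiency is proven in Section~\ref{sec:construction} and necessity in Section~\ref{sec:obstruction}. Section~\ref{sec:right} treats right induced model structures, and Section~\ref{sec:examples} contains the examples.

\section{Cubical sets}\label{sec:prelims}

As in \cite{KLW}, the box category $\Cube$ has the posets $[1]^n$ as objects. It is generated by the faces $\partial_{i,\varepsilon}$, the degeneracies $\sigma_i$, and the connections $\gamma_i$, which replace $x_i,x_{i+1}$ by their maximum. Every map of $\Cube$ preserves binary joins. Products of maps of $\Cube$ are in $\Cube$, and so is $x \mapsto x \vee v$ for each $v \in [1]^n$. We write $0$ for the least element of $[1]^n$. Preorders are identified with their nerves. We let $E^n$ be the preorder on $n+1$ mutually isomorphic elements and put $J = E^1$.

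The \emph{triangulation} $\T \colon \cSet \to \sSet$ is the cocontinuous functor with $\T\Cube^n = [1]^n$. It preserves monomorphisms and takes the geometric product $X \otimes Y$ to $\T X \times \T Y$. Pushout-products of monomorphisms with respect to $\otimes$ are monomorphisms. See \cite[\S1]{DKLS} for these facts.

The cubical set $Q^k$ is the universal quotient of $\Cube^k$ in which each face $x_i = 1$ is independent of $x_{i+1},\ldots,x_k$. These form a cosimplicial object. Its $0$th face is induced by $\partial_{k,1}$ and its $j$th face, for $j \geq 1$, by $\partial_{k+1-j,0}$. Its $0$th degeneracy is induced by $\sigma_k$ and its $j$th, for $j \geq 1$, by $\gamma_{k-j}$. The functor $\Q$ is the cocontinuous extension of $Q^\bullet$, and $\int X = \cSet(Q^\bullet,X)$.

\begin{theorem}[{\cite[Thm.~3.9, Lems.~4.2, 4.3, 4.5]{KLW}}]\label{thm:KLW}
The unit of $\Q \dashv \int$ is an isomorphism and the counit is a monomorphism. Moreover, $\Q$ preserves monomorphisms and $\int$ preserves pushouts of two monomorphisms. \qed
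\end{theorem}

When dealing with $Q^k$, we identify $x \in [1]^k$ with the subset $\{j \mid x_{k+1-j}=1\}$ of $\{1,\ldots,k\}$. For $j \geq 1$, the $j$th face then consists of the subsets omitting $j$. The simplicial set $\T Q^k$ is the quotient of $[1]^k$ that identifies two distinct chains $y^0 \subseteq \cdots \subseteq y^r$ and $w^0 \subseteq \cdots \subseteq w^r$ exactly when
\begin{equation}\label{eq:rel}
\text{for some } j \in y^0 \cap w^0, \quad y^t \cap \{j,\ldots,k\} = w^t \cap \{j,\ldots,k\} \text{ for all } t.
\end{equation}
Define $\lambda = \lambda_k \colon [1]^k \to [k]$ by $\lambda(y) = \max y$, with $\max \varnothing = 0$. This map preserves binary joins and respects the identifications defining $Q^k$. By inspection of the generators, each $\alpha \colon [m] \to [k]$ acts on $Q^\bullet$ through a map $\hat\alpha \colon [1]^m \to [1]^k$ of $\Cube$ such that
\begin{equation}\label{eq:hat}
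\lambda_k \hat\alpha = \alpha \lambda_m .
\end{equation}
Hence $\lambda$ induces a natural transformation $\tau \colon \T\Q \to \id$. This is the comparison map used in \cite[\S6]{DKLS}.

In a Cisinski model structure every object is cofibrant, so weak equivalences are stable under pushout along monomorphisms. In any model category, the weak equivalences are exactly the maps inverted in the homotopy category. We will use these facts freely, along with two standard lemmas.

\begin{lemma}\label{lem:cells}
Let $F$ and $F'$ be cocontinuous functors from $\sSet$ or $\cSet$ to a presheaf category with a Cisinski model structure.
\begin{enumerate}
\item If $F$ preserves the intersection of any two codimension one faces of a representable, then $F$ preserves monomorphisms.
\item If $F$ and $F'$ preserve monomorphisms, then a natural transformation $F \to F'$ that is a weak equivalence on representables is a weak equivalence on all objects.
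\end{enumerate}
\end{lemma}

\begin{proof}
Faces are split monomorphisms, and the boundary of a representable is obtained by gluing its faces along their pairwise intersections. So in (1), $F$ takes the boundary to the union of the images of the faces. The claim follows because boundary inclusions generate the monomorphisms. Part (2) follows from the gluing lemma by induction on skeleta.
\end{proof}

Write $IX = X \times J$ if $X$ is a simplicial set and $IX = X \otimes \Q J$ if $X$ is a cubical set. In both cases the codiagonal factors as $X \sqcup X \to IX \to X$, with the first map a monomorphism. The next lemma is a variant of \cite[Thm.~2.2.1]{HKRS}.

\begin{lemma}\label{lem:smith}
Let $F$ be a cocontinuous functor from $\sSet$ or $\cSet$ to a combinatorial model category, taking monomorphisms to cofibrations. Suppose that for every $X$, the two ends $FX \to FIX$ agree in the homotopy category. Then there is a Cisinski model structure whose weak equivalences are created by $F$.
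\end{lemma}

\begin{proof}
The class $W$ of maps sent to weak equivalences is accessible and accessibly embedded in the arrow category \cite[\S A.2.6]{Lur}. It satisfies two-out-of-three and is closed under retracts. The monomorphisms in $W$ are closed under pushout and transfinite composition. By Smith's theorem \cite[Thm.~1.7]{Bek}, it remains to see that $W$ contains every $p \colon X \to Y$ with the right lifting property against monomorphisms. By lifting, $p$ has a section $s$, and there is a map $IX \to X$ with ends $\id$ and $sp$. So $Fp$ is invertible in the homotopy category.
\end{proof}

\section{Admissible model structures}\label{sec:admissible}

For $0<i<n$, define
\[ \Pi^n_i = \Delta^n \sqcup_{\Delta^{n-i}} \Delta^{n-i-1}, \]
where $\Delta^{n-i} \to \Delta^n$ is the face spanned by $i,\ldots,n$ and $\Delta^{n-i} \to \Delta^{n-i-1}$ is the codegeneracy $s^0$. The codegeneracy $s^i$ induces a map $p^n_i \colon \Pi^n_i \to \Delta^{n-1}$. We call a Cisinski model structure on $\sSet$ \emph{admissible} if every $p^n_i$ is a weak equivalence. Our main theorem is the following.

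\begin{theorem}\label{thm:main}
For a Cisinski model structure $\M$ on $\sSet$, consider the conditions:
\begin{enumerate}
\item $\M$ is admissible;
\item $\tau_A \colon \T\Q A \to A$ is a weak equivalence for every simplicial set $A$;
\item there is a Cisinski model structure on $\cSet$, with weak equivalences created by $\T$, for which both $\Q$ and $\T$ are left Quillen equivalences;
\item $\M$ has a cubical counterpart.
\end{enumerate}
Then $(1) \Leftrightarrow (2) \Rightarrow (3) \Rightarrow (4)$. If $\Delta^1$ is fibrant in $\M$, all four conditions are equivalent.
\end{theorem}

\begin{remark}\label{rem:feller}
Admissibility is modelled on a condition of Feller \cite[\S3]{Fel1}, who calls $\M$ \emph{homotopically-behaved} if $\Delta^n/\Delta^{\{i,i+1\}} \to \Delta^{n-1}$ is a weak equivalence for all $0 \leq i<n$. Such an $\M$ is admissible. Indeed, $\Delta^n/\Delta^{\{i,i+1\}} \to \Pi^n_i$ is a pushout of $\Delta^{n-i}/\Delta^{\{0,1\}} \to \Delta^{n-i-1}$ along a monomorphism, and two-out-of-three applies. The converse fails (Example~\ref{ex:not-hb}).
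\end{remark}

In this section we prove $(1) \Rightarrow (2)$. Call a homotopy $H \colon \Delta^1 \times A \to X$ \emph{tight} if, for every $a \colon \Delta^k \to A$, the map $H \circ (\id \times a)$ sends the simplex
\[ \big((0,0),(1,0),(1,1),\ldots,(1,k)\big) \]
into the image of the degeneracy $s_0$. The cylinder for such homotopies, constructed in the next proof, is an analogue of Feller's pointwise cylinders \cite{Fel1}.

\begin{lemma}\label{lem:tight}
If $\M$ is admissible, then the two ends of a tight homotopy agree in $\Ho(\M)$.
\end{lemma}

\begin{proof}
Let $B^k \subseteq \Delta^1 \times \Delta^k$ consist of the simplices with at most one distinct vertex in $\{0\} \times [k]$. It is the union of the simplices $\beta_j = ((0,j),(1,j),\ldots,(1,k))$ for $0 \leq j \leq k$. Using the projection $B^k \to \Delta^k$, put
\[ \Cyl(\Delta^k) = (\Delta^1 \times \Delta^k) \sqcup_{B^k} \Delta^k . \]
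This is functorial in $[k]$, and we extend it cocontinuously. A tight homotopy out of $\Delta^1 \times A$ factors through $\Cyl(A)$. Both ends $A \to \Cyl(A)$ are sections of the projection $\Cyl(A) \to A$, so it suffices to show that this projection is a weak equivalence. The preimage in $\Cyl(\Delta^k)$ of a face of $\Delta^k$ is the cylinder on that face. By Lemma~\ref{lem:cells}, $\Cyl$ therefore preserves monomorphisms, and we may assume $A = \Delta^k$.

Let $\omega_j = ((0,0),\ldots,(0,j),(1,j),\ldots,(1,k))$, and let $F_j$ be the image of $B^k \cup \omega_0 \cup \cdots \cup \omega_j$ in $\Cyl(\Delta^k)$. Then $F_0 = \Delta^k$ and $F_k = \Cyl(\Delta^k)$. For $j \geq 1$, the simplex $\omega_j$ meets $B^k \cup \omega_0 \cup \cdots \cup \omega_{j-1}$ in the union of its $j$th face and its final segment $\beta_j$. In $\Cyl(\Delta^k)$, the latter is collapsed by $s^0$. Hence $F_{j-1} \to F_j$ is a pushout of the $j$th face $\Delta^k \to \Pi^{k+1}_j$. This face is a section of $p^{k+1}_j$, and so is an acyclic cofibration.
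\end{proof}

\begin{proposition}\label{prop:tau}
If $\M$ is admissible, then $\id \times \tau_A \colon X \times \T\Q A \to X \times A$ is a weak equivalence for all simplicial sets $X$ and $A$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:cells}, we may assume $A = \Delta^k$. The map $\iota \colon [k] \to [1]^k$ given by $\iota(j) = \{1,\ldots,j\}$ yields a section of $\tau_{\Delta^k}$. The inclusions $y \subseteq \iota\lambda(y)$ define a homotopy $\Delta^1 \times [1]^k \to [1]^k$. It respects \eqref{eq:rel}, with the same $j$, and so descends to $\T Q^k$. There it is tight, since the chains
\[ (y^0, \iota\lambda y^0, \ldots, \iota\lambda y^r) \quad\text{and}\quad (\iota\lambda y^0, \iota\lambda y^0, \ldots, \iota\lambda y^r) \]
are equal if $y^0 = \varnothing$ and satisfy \eqref{eq:rel} with $j = \lambda y^0$ otherwise. Its product with $X$ is again tight, and Lemma~\ref{lem:tight} applies.
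\end{proof}

\section{Cubical counterparts: construction}\label{sec:construction}

Throughout this section, $\M$ is admissible. To prove $(1) \Rightarrow (3)$, we need to compare $\Cube^n$ with $\Q\T\Cube^n$. The argument of \cite{DKLS} fills inner open boxes in a cubical quasicategory, which is not possible here. Instead we map both objects into a cubical set of join-preserving maps. Such maps form the semilattice cube category of \cite{CS}. Enlarging a cube by extra coordinates in order to compare two box categories is also the idea behind the decomposition cubes of \cite{Doh2}.

For a poset $P$ with binary joins, let $VP$ be the cubical set whose $n$-cubes are the maps $[1]^n \to P$ preserving binary joins. An $r$-simplex of $\T VP$ is a class $[z;e]$, where $e$ is an $n$-cube of $VP$ and $z = (z^0 \leq \cdots \leq z^r)$ is a chain in $[1]^n$. The identifications are generated by $[\varphi z;e] = [z;e\varphi]$ for $\varphi$ in $\Cube$. There are maps
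\[ \kappa \colon \Q P \to VP \qquad\text{and}\qquad \mu \colon \T VP \to P, \]
natural in join-preserving maps of $P$. On the copy of $Q^k$ indexed by $a \colon [k] \to P$, the map $\kappa$ is the cube $a\lambda_k$, and $\mu[z;e] = ez$. Note that $\mu \circ \T\kappa = \tau_P$.

\begin{lemma}\label{lem:absorb}
If $u \in [1]^n$ satisfies $e(u) \leq e(z^0)$, then $[z;e] = [z \vee u;e]$.
\end{lemma}

\begin{proof}
Let $\varphi_v(x) = x \vee v$. Then $z = \varphi_{z^0} z$ and $z \vee u = \varphi_{z^0 \vee u} z$, so the two simplices are $[z;e\varphi_{z^0}]$ and $[z;e\varphi_{z^0 \vee u}]$. Since $e$ preserves joins, both cubes are $x \mapsto e(x) \vee e(z^0)$.
\end{proof}

\begin{proposition}\label{prop:V}
The maps $\T\kappa$ and $\mu$ are weak equivalences.
\end{proposition}

\begin{proof}
Put $F = \T VP$. We will show that the maps $\tau_F$ and $\T\kappa \circ \T\Q\mu$ from $\T\Q F$ to $F$ agree in $\Ho(\M)$. By Proposition~\ref{prop:tau}, $\T\kappa$ then has a right inverse in $\Ho(\M)$. It also has a left inverse, since $\mu \circ \T\kappa = \tau_P$, and the result follows.

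Let $[s;c]$ be a $k$-simplex of $F$, with $s \colon [k] \to [1]^n$ and $c \colon [1]^n \to P$. Define an $(n+k)$-cube of $VP$ by
\[ e = e_{s,c} \colon [1]^n \times [1]^k \to P, \qquad e(x,y) = c(x) \vee cs\lambda(y). \]
Define monotone maps $h^s_1, h^s_2 \colon [1] \times [1]^k \to [1]^n \times [1]^k$ by
\[ h^s_1(0,y) = (s\lambda y, 0), \qquad h^s_2(0,y) = (s(0), y), \qquad h^s_1(1,y) = h^s_2(1,y) = (s\lambda y, y). \]
In all cases,
\begin{equation}\label{eq:eh}
e\,h^s_i(\varepsilon,y) = cs\lambda(y).
\end{equation}
For $i = 1,2$ we obtain a map $\Delta^1 \times [1]^k \to F$, sending a chain $z$ to $[h^s_i z;e]$. Three checks show that these maps assemble into a homotopy $H_i \colon \Delta^1 \times \T\Q F \to F$.

\emph{They do not depend on the representative $(s,c)$.} If $c = c'\varphi$ with $\varphi$ in $\Cube$, then $e_{s,c} = e_{\varphi s,c'} \circ (\varphi \times \id)$ and $(\varphi \times \id) h^s_i = h^{\varphi s}_i$.

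\emph{They descend to $\Delta^1 \times \T Q^k$.} Suppose the chains $y$ and $w$ satisfy \eqref{eq:rel} for $j$, and let $u = (0,\{1,\ldots,j\})$. Then $\lambda y^t = \lambda w^t$ for all $t$, and
\[ h^s_i(\varepsilon,y^t) \vee u = h^s_i(\varepsilon,w^t) \vee u \qquad \text{for } \varepsilon = 0,1. \]
Moreover, $e(u) = cs(j) \leq cs\lambda(y^0) = cs\lambda(w^0)$. By \eqref{eq:eh}, Lemma~\ref{lem:absorb} applies to both chains.

\emph{They are compatible with each $\alpha \colon [m] \to [k]$.} By \eqref{eq:hat}, we have $e_{s\alpha,c} = e \circ (\id \times \hat\alpha)$. So we must compare $(\id \times \hat\alpha) h_i^{s\alpha}(\varepsilon,y)$ with $h_i^s(\varepsilon,\hat\alpha y)$ inside the cube $e$. With $u = (s\alpha(0),\hat\alpha(0))$, the definitions give
\[ (\id \times \hat\alpha)\, h_i^{s\alpha}(\varepsilon,y) = h_i^s(\varepsilon,\hat\alpha y) \vee u . \]
Since $e(u) = cs\alpha(0) \leq cs\lambda(\hat\alpha y)$ for all $y$, Lemma~\ref{lem:absorb} applies again.

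Each $H_i$ is tight. Indeed, consider the chain
\[ \big(h^s_i(0,y^0),\ h^s_i(1,y^0),\ \ldots,\ h^s_i(1,y^r)\big). \]
By \eqref{eq:eh} and Lemma~\ref{lem:absorb}, we may join it with $u = h^s_i(1,y^0)$, after which its first two entries coincide.

The homotopies $H_1$ and $H_2$ agree at $1$. Since $e(x,0) = c(x \vee s(0))$, the value of $H_1$ at $0$ on a chain $y$ is
\[ [(s\lambda y,0);e] = [s\lambda y \vee s(0);c] = [s\lambda y;c], \]
so this end is $\tau_F$. The value of $H_2$ at $0$ is $[(s(0),y);e] = [y;cs\lambda]$, so this end is $\T\kappa \circ \T\Q\mu$. We conclude by Lemma~\ref{lem:tight}.
\end{proof}

\begin{proposition}\label{prop:counterpart}
Condition $(3)$ of Theorem~\ref{thm:main} holds. In the resulting model structure $\M_\Cube$ on $\cSet$, the functor $\Q\T$ is connected to the identity by a zigzag of natural weak equivalences.
\end{proposition}

\begin{proof}
The composite $\T IX \iso \T X \times \T\Q J \to \T X \times J \to \T X$ is a weak equivalence, by Proposition~\ref{prop:tau} and because $J \to \Delta^0$ is an acyclic fibration. So Lemma~\ref{lem:smith} provides a Cisinski model structure $\M_\Cube$ with weak equivalences created by $\T$. Both $\T$ and $\Q$ preserve monomorphisms. Both also preserve weak equivalences, in the case of $\Q$ because $\tau$ is a natural weak equivalence. Thus they are left Quillen functors, and it remains to construct the zigzag.

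Let $Z \colon \cSet \to \cSet$ be the cocontinuous functor with $Z\Cube^n = V([1]^n)$. It preserves monomorphisms by Lemma~\ref{lem:cells}. The identity cubes $\eta \colon \Cube^n \to V([1]^n)$ and the maps $\kappa$ give natural transformations
\[ \id \longrightarrow Z \longleftarrow \Q\T . \]
As $\mu \circ \T\eta = \id$, both are weak equivalences on representables by Proposition~\ref{prop:V}. By Lemma~\ref{lem:cells}, they are weak equivalences on all cubical sets.
\end{proof}

Localizing the minimal Cisinski model structure \cite[\S1.3]{Cis} at the maps $p^n_i$ gives an admissible model structure $\M^0$ with the fewest weak equivalences.

\begin{corollary}\label{cor:extras} \leavevmode
\begin{enumerate}
\item The identity is a left Quillen equivalence from the model structure right induced by $\int$ to $\M_\Cube$.
\item If $\M$ is cartesian, then $\M_\Cube$ is monoidal for $\otimes$.
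\item The assignment $\M \mapsto \M_\Cube$ is a bijection from the admissible model structures to the Cisinski model structures on $\cSet$ whose weak equivalences include those of $\M^0_\Cube$.
\end{enumerate}
\end{corollary}

\begin{proof}
The right induced model structure is generated by images under $\Q$ of (acyclic) cofibrations. So the identity is left Quillen, and (1) follows by two-out-of-three for Quillen equivalences. Part (2) holds because $\T$ preserves pushout-products. For (3), note that $\Q$ creates the weak equivalences of $\M$ from those of $\M_\Cube$, which gives injectivity. Given $\N$ as in the statement, Lemma~\ref{lem:smith} applied to $\Q$ yields a model structure $\M$ whose weak equivalences include those of $\M^0$. The zigzag of Proposition~\ref{prop:counterpart} for $\M^0$ shows that $\M_\Cube = \N$.
\end{proof}

\section{Cubical counterparts: obstruction}\label{sec:obstruction}

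Now let $\M$ be any Cisinski model structure on $\sSet$. We say that $\tau$ \emph{splits} if the maps $\tau_A$ have sections in $\Ho(\M)$ that are natural with respect to maps of simplicial sets. We first show that this forces admissibility, and then that a cubical counterpart provides a splitting when $\Delta^1$ is fibrant.

Fix $0<i<n$, and let $C = \Delta^{i-1}$ and $D = \Delta^{n-i-2}$, where $\Delta^{-1} = \varnothing$. Writing $\star$ for the join of simplicial sets, put
\[ \Sigma A = (C \star A \star D) \sqcup_{A \star D} (\Delta^0 \star D). \]
The functor $\Sigma$ preserves monomorphisms and connected colimits, and $\Sigma\Delta^1 \to \Sigma\Delta^0$ is $p^n_i$. The next lemma is inspired by Kan's treatment of horns under subdivision \cite{Kan}.

\begin{lemma}\label{lem:horn}
For $m \geq 2$, the map $\tau \colon \T\Q\Sigma\Lambda^m_m \to \Sigma\Lambda^m_m$ extends to $\T\Q\Sigma\Delta^m$.
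\end{lemma}

\begin{proof}
Write $C \star \Delta^m \star D = \Delta^k$, so that $\Delta^m$ has the vertices $i,\ldots,i+m$. Let $K = \{i,\ldots,i+m-1\}$. Then $C \star \Lambda^m_m \star D$ consists of the simplices that miss some element of $K$. Call $y \subseteq \{1,\ldots,k\}$ \emph{special} if $y \cap \{i,\ldots,k\} = K$. Define $\rho \colon [1]^k \to [k]$ by $\rho(y) = i+m$ if $y$ is special, and $\rho(y) = \lambda(y)$ otherwise. A superset of a special set is either special or has an element $\geq i+m$, so $\rho$ is monotone.

Suppose that the image of a chain under $\rho$ contains $K$. Then each $j \in K$ is the maximum of a non-special member $y_j$ of the chain. But $y_{i+m-1}$ contains every $y_j$ and is therefore special, a contradiction. So $\rho$ defines a map $[1]^k \to C \star \Lambda^m_m \star D \to \Sigma\Lambda^m_m$.

On a chain $y$ with $\lambda(y^0) \geq i$, the maps $\rho$ and $\lambda$ give the same simplex of $\Sigma\Delta^m$. Indeed, both land in $\Delta^m \star D$, where $\Delta^m$ is collapsed. It follows that our map respects \eqref{eq:rel} when $j \geq i$. When $j<i$, it does so because $\rho(y^t) = \rho(w^t)$ for all $t$. We thus obtain a map $\T Q^k \to \Sigma\Lambda^m_m$. Its restriction to $\T\Q(\Delta^m \star D)$ is $\tau$ followed by the collapse, so it glues with $\tau_{\Delta^0 \star D}$ to give $\T\Q\Sigma\Delta^m \to \Sigma\Lambda^m_m$.

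Finally, $\T\Q\Sigma\Lambda^m_m$ is covered by the $j$th faces of $\T Q^k$ for $j \in K$. Since $j \geq 1$, such a face consists of subsets omitting $j$. These are not special, so $\rho = \lambda$ there.
\end{proof}

\begin{proposition}\label{prop:split-adm}
If $\tau$ splits, then $\M$ is admissible.
\end{proposition}

\begin{proof}
Let $f \colon A \to B$ be the inclusion $\Sigma\Lambda^m_m \to \Sigma\Delta^m$, let $r \colon \T\Q B \to A$ be the extension of Lemma~\ref{lem:horn}, and let $s$ be the splitting. In $\Ho(\M)$ we have
\[ r \circ s_B \circ f = r \circ \T\Q f \circ s_A = \tau_A \circ s_A = \id . \]
So any map from $A$ to a fibrant object extends along $f$ up to homotopy. As $f$ is a cofibration, it extends strictly.

The inclusion $\Delta^1 \to J$ is a countable composite of pushouts of the horns $\Lambda^m_m \to \Delta^m$ with $m \geq 2$. At stage $m$, one attaches the alternating word of length $m+1$ ending in $1$, together with its last face. Hence a fibrant replacement $\Sigma\Delta^1 \to X$ extends to $\Sigma J$, and $\Sigma\Delta^1 \to \Sigma J$ has a left inverse in $\Ho(\M)$.

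The maps $J \star D \to \Delta^0 \star D$ and $C \star J \star D \to C \star \Delta^0 \star D$ are surjective equivalences of preorders, hence acyclic fibrations. The map $C \star J \star D \to \Sigma J$ is a pushout of the first along a monomorphism. By two-out-of-three, $\Sigma J \to \Sigma\Delta^0$ is a weak equivalence. Therefore $p^n_i$ has a left inverse in $\Ho(\M)$. It also has a section, so it is a weak equivalence.
\end{proof}

For the rest of the section, assume that $\Delta^1$ is fibrant in $\M$ and that $\N$ is a cubical counterpart of $\M$. We assume no relation between $\N$ and $\T$. The posets $[1]^n$ are fibrant in $\M$, and so are their retracts $[n]$.

\begin{lemma}\label{lem:R}
There is a functor $R$ from $\M$-fibrant posets to cubical sets, with $\int RP \iso P$ naturally, such that the counit $q_P \colon \Q P \to RP$ is a weak equivalence of $\N$. It preserves all limits of posets that lie in its domain.
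\end{lemma}

\begin{proof}
For a simplicial set $A$, the objects $A \times E^\bullet$ form a cosimplicial resolution of $A$ in $\M$. Since $P$ is a poset, every map $A \times E^n \to P$ factors through $A$. So the homotopy function complex from $A$ to $P$ is the discrete set $\sSet(A,P)$. Quillen equivalences preserve homotopy function complexes \cite[\S17.4]{Hir}. Hence the one from any cubical set $X$ to $\Q P$ is homotopy discrete, with components
\[ h_P(X) = \Ho(\N)(X,\Q P) \iso \sSet(LX,P), \]
where $L$ is inverse to $\Q \colon \Ho(\M) \to \Ho(\N)$. Consequently, $h_P$ takes homotopy colimits to limits of sets. This applies to coproducts, pushouts along monomorphisms, and sequential colimits of monomorphisms.

Put $(RP)_n = h_P(\Cube^n)$. The displayed formula shows that $R$ preserves limits. The canonical map $h_P(X) \to \cSet(X,RP)$ is bijective for representable $X$, hence for all $X$ by induction on skeleta. Thus $\cSet(-,RP)$ inverts weak equivalences, so $RP$ is fibrant. Also $(\int RP)_n \iso h_P(Q^n) \iso P_n$. Finally, the counit of a Quillen equivalence at a fibrant object is a weak equivalence when all objects of the source are cofibrant.
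\end{proof}

Write $q = q_{[1]} \colon \Cube^1 \to R[1]$, and let $b_n \colon \Cube^n \to R([1]^n) = (R[1])^n$ be the map with components $q \circ \pr_j$. The set of vertices of $RP$ is $P$, and $b_n$ is the identity on vertices.

\begin{lemma}\label{lem:b}
For every $\varphi \colon [1]^m \to [1]^n$ in $\Cube$, we have $R(\varphi)\, b_m = b_n\, \varphi$.
\end{lemma}

\begin{proof}
It suffices to treat the generators, one component at a time. The components of faces and degeneracies are projections or constants. For these the claim follows from the definition of $b_n$ and from $R[0] = \Cube^0$. A connection has one further component, which is a composite of degeneracies followed by $\gamma \colon [1]^2 \to [1]$. So we must show that the squares $R(\gamma) b_2$ and $q\gamma$ of $R[1]$ agree.

Since $\gamma\partial_{1,1}$ is constant and the claim is known for faces, both squares have degenerate $\partial_{1,1}$-face. They therefore factor through $Q^2$, and so are $2$-simplices of $\int R[1] = \Delta^1$. Having the same vertices, they are equal.
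\end{proof}

\begin{proposition}\label{prop:splits}
Under the above assumptions, $\tau$ splits.
\end{proposition}

\begin{proof}
Let $Z' \colon \cSet \to \cSet$ and $G \colon \sSet \to \cSet$ be the cocontinuous functors with $Z'\Cube^n = R([1]^n)$ and $G\Delta^n = R[n]$. The functor $R$ preserves non-empty intersections of faces by Lemma~\ref{lem:R}, and it keeps disjoint faces disjoint, as one sees on vertices. By Lemma~\ref{lem:cells}, $Z'$ and $G$ preserve monomorphisms, and the maps $q_P$ extend to natural weak equivalences
\[ c \colon \Q\T \to Z' \qquad\text{and}\qquad a \colon \Q \to G. \]
By Lemma~\ref{lem:b}, the maps $b_n$ extend to a natural transformation $b \colon \id \to Z'$.

The cubical set $Q^n$ is a joint coequalizer of pairs of maps of $\Cube$, each of which is coequalized by $\lambda_n$. Hence $R(\lambda_n)$ descends to a map $Z'Q^n \to R[n]$. By \eqref{eq:hat}, these maps extend to a natural transformation $g \colon Z'\Q \to G$. We claim that
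\[ g_A \circ c_{\Q A} = a_A \circ \Q\tau_A \qquad\text{and}\qquad g_A \circ b_{\Q A} = a_A . \]
It suffices to check this for $A = \Delta^n$. The first equation is then the naturality of $q_P$ with respect to $\lambda_n$. The two sides of the second are maps $Q^n \to R[n]$, that is, $n$-simplices of $\Delta^n$, and both have the vertices $0,\ldots,n$.

As $a_A$ is invertible in $\Ho(\N)$, it follows that $c_{\Q A}^{-1} \circ b_{\Q A}$ is a section of $\Q\tau_A$, natural in $A$. The claim follows because $\Q \colon \Ho(\M) \to \Ho(\N)$ is fully faithful.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Propositions~\ref{prop:tau} and~\ref{prop:counterpart} give $(1) \Rightarrow (2)$ and $(1) \Rightarrow (3)$, and $(3) \Rightarrow (4)$ is trivial. If (2) holds, then $\tau^{-1}$ is a splitting. If (4) holds and $\Delta^1$ is fibrant, then $\tau$ splits by Proposition~\ref{prop:splits}. In either case, (1) follows from Proposition~\ref{prop:split-adm}.
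\end{proof}

\section{Right induced model structures}\label{sec:right}

We return to the setting of \cite[\S4]{KLW}. Given a model structure on $\sSet$, call a map $f$ of cubical sets a fibration or a weak equivalence if $\int f$ is one, and define cofibrations by the left lifting property. Factorizations are not required to be functorial.

\begin{theorem}\label{thm:right}
For any model structure on $\sSet$ whose acyclic cofibrations are monomorphisms, these classes form a model structure on $\cSet$, and $\Q \dashv \int$ is a Quillen equivalence.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:KLW}, we may identify $\int\Q A$ with $A$ and regard $\Q\int X$ as a subobject of $X$. Call the cubes outside this subobject \emph{hidden}. A cube whose image under some map is hidden is itself hidden.

Given $f \colon X \to Y$ and a factorization $\int X \to A \to \int Y$ of $\int f$, form
\[ X' = X \sqcup_{\Q\int X} \Q A, \]
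as in the proof of \cite[Lem.~4.6]{KLW}. Then $f$ factors as $X \to X' \to Y$. The map $\Q A \to X'$ is a monomorphism landing in $\Q\int X'$, and the cubes outside $\Q A$ are exactly the images of the hidden cubes of $X$.

First take $\int X \to A$ to be an acyclic cofibration and $A \to \int Y$ a fibration. Then $\int$ preserves the pushout, so $\int X' = A$. Thus $X' \to Y$ is a fibration and $X \to X'$ is a weak equivalence. By adjointness, the latter has the left lifting property against fibrations.

For the other factorization, we iterate. Let $X_0 = X$, take colimits at limit ordinals, and let $X_{\alpha+1} = X_\alpha'$ be formed from a factorization $\int X_\alpha \to A_\alpha \to \int Y$ into a cofibration and an acyclic fibration. Each $X \to X_\alpha$ is a cofibration. By induction, every hidden cube of $X_\alpha$ is the image of a cube of $X$. Let $H_\alpha$ be the set of cubes of $X$ whose image in $X_\alpha$ is hidden. These sets decrease, so $H_\alpha = H_{\alpha+1}$ for some $\alpha$. Every cube of $X_{\alpha+1}$ outside $\Q A_\alpha$ comes from $H_\alpha$, and is therefore hidden. Hence $\Q A_\alpha = \Q\int X_{\alpha+1}$, so $\int X_{\alpha+1} = A_\alpha$, and $X_{\alpha+1} \to Y$ is an acyclic fibration.

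By the retract argument applied to the first factorization, acyclic cofibrations lift against fibrations. The remaining axioms are immediate. Since the unit is invertible, a map $\Q A \to X$ is a weak equivalence exactly when its transpose is, so the adjunction is a Quillen equivalence.
\end{proof}

\section{Examples}\label{sec:examples}

The Quillen and Joyal model structures are homotopically-behaved \cite{Fel1}. For them, $\M_\Cube$ is the Grothendieck and the cubical Joyal model structure, respectively, since $\T$ creates the weak equivalences of both \cite{Cis,DKLS}. The model structure for quasi-$2$-Segal sets is also homotopically-behaved, and it is Quillen equivalent to the one for complete $2$-Segal spaces \cite{Fel1,Fel2}. Remark~\ref{rem:feller} therefore gives:

\begin{corollary}
Every homotopically-behaved model structure has a cubical counterpart. In particular, there is a Cisinski model structure on $\cSet$ presenting the homotopy theory of complete $2$-Segal spaces. \qed
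\end{corollary}

The next three examples use a common construction. Let $\B$ be the opposite of the category of pointed profinite sets. It is locally presentable, and we give it the combinatorial model structure whose weak equivalences are the isomorphisms. Let $X$ be a pointed simplicial or cubical set that is finite in each dimension. Then $\Hom(-,X)$ is a cocontinuous functor to $\B$. If every map $IA \to X$ has equal ends, Lemma~\ref{lem:smith} gives a Cisinski model structure $\M(X)$ whose weak equivalences are the maps $f$ with $\Hom(f,X)$ bijective.

In the simplicial case, one can pass from one end of $\Delta^k \times J$ to the other a vertex at a time. So it is enough to check the following:
\begin{itemize}
\item[$(*)$] if $f$ is a map from a preorder to $X$, and $a$ is a simplex of the preorder whose $j$th and $(j+1)$st vertices are isomorphic, then $f(d_ja) = f(d_{j+1}a)$.
\end{itemize}

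\begin{example}\label{ex:not-hb}
There is an admissible model structure that is not homotopically-behaved. Let $X = \Delta^2/\Delta^{\{0,1\}}$. Apart from the base point, its simplices are the monotone words in $0,1,2$ that end in $2$. To check $(*)$, let $a = (\ldots,x,y,\ldots)$ with $x \iso y$, and assume that $f(a)$ is such a word $w$. Then $f(\ldots,x,y,x,y,\ldots)$ is a monotone word containing $w_j w_{j+1} w_j w_{j+1}$, so $w_j = w_{j+1}$.

A non-constant map $\Pi^n_i \to X$ is a word with $w_i = w_{i+1}$, so every map $\Pi^n_i \to X$ factors uniquely through $p^n_i$. Thus $\M(X)$ is admissible. It is not homotopically-behaved, since $\id_X$ does not factor through $\Delta^1$.
\end{example}

\begin{example}\label{ex:minimal}
The minimal Cisinski model structure on $\sSet$ has no cubical counterpart. Let $S = \Delta^2/\partial\Delta^2$, and call a simplex of $S$ \emph{trivial} if it is the base point. A non-trivial $3$-simplex has exactly two non-trivial faces, and their indices are consecutive.

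To check $(*)$, let $x \iso y$. The faces $d_1$ and $d_2$ of $f(x,y,x,y)$ are trivial, so this simplex is trivial, and hence so is $f(x,y,x)$. Next, the faces $d_1$ and $d_3$ of $f(x,y,x,z)$ are trivial, so $f(x,y,z)$ is trivial. Dually, $f(z,x,y)$ is trivial. If $a$ is a $3$-simplex as in $(*)$, all faces of $f(a)$ other than $d_j$ and $d_{j+1}$ are therefore trivial, and these two agree. Since a simplex of $S$ is determined by its $2$-dimensional faces, $(*)$ holds in general.

There are two maps $\Pi^2_1 \to S$ but only one map $\Delta^1 \to S$. So $\M(S)$ is not admissible, and hence neither is the minimal model structure. In the latter, $\Delta^1$ is fibrant, because it is fibrant in the Joyal model structure. The claim now follows from Theorem~\ref{thm:main}.
\end{example}

\begin{example}\label{ex:boolean}
Although $\M(S)$ is not admissible, it has a cubical counterpart. So the fibrancy of $\Delta^1$ is needed for $(4) \Rightarrow (1)$ in Theorem~\ref{thm:main}.

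Let $Y = \Q S = \Cube^2/\partial\Cube^2$. Its non-trivial cubes are the maps $(\max_A,\max_B)$, where $A$ and $B$ are non-empty sets of coordinates and $A$ precedes $B$. Such a cube is determined by its $2$-dimensional faces. If the $\partial_{3,1}$-face of a $3$-cube is non-trivial, then $3 \notin A \cup B$, so this face equals the $\partial_{3,0}$-face. Since $\Q J$ has edges in both directions, the two ends of a map $X \otimes \Q J \to Y$ agree on squares, and hence agree. So $\M(Y)$ exists.

We next compute the maps from the cartesian power $S^n$ to $S$. The $2$-simplices of $S^n$ are the subsets of $\{1,\ldots,n\}$, and a map $S^n \to S$ is determined by a $\{0,1\}$-valued function $f$ on them, with $f(\varnothing)=0$. For disjoint $u$ and $v$, there is a $3$-simplex with faces $(u, u \cup v, v, \varnothing)$. This forces $f(u \cup v) = f(u) + f(v)$. So the only maps $S^n \to S$ are the projections and the constant map. The same holds for maps $Y^n \to Y$. Indeed, every square of $Y^n$ factors through $Q^2$, so such a map is determined by its image under $\int$.

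The right adjoint of $\Hom(-,S) \colon \sSet \to \B$ sends $U$ to the simplicial set $S^U$ of continuous pointed maps $U \to S_\bullet$. We have just shown that $U \to \Hom(S^U,S)$ is an isomorphism for finite $U$. It is one for all $U$, since $S^U$ is the filtered colimit of the $S^{U'}$ over the finite quotients $U'$ of $U$. The right adjoint is thus fully faithful, and $\Hom(-,S)$ induces an equivalence $\Ho(\M(S)) \simeq \B$. In the same way, $\Hom(-,Y)$ induces $\Ho(\M(Y)) \simeq \B$. As $\Hom(\Q-,Y) \iso \Hom(-,S)$, the functor $\Q$ is a left Quillen equivalence from $\M(S)$ to $\M(Y)$.
\end{example}

\begin{example}\label{ex:no-right}
Not every combinatorial model structure on $\sSet$ right induces one on $\cSet$. Let $\ell A$ be the quotient of $A$ identifying simplices with the same sequence of vertices. The functor $\ell$ is an accessible reflection. By Smith's theorem, there is a combinatorial model structure in which all maps are cofibrations and the weak equivalences are the maps inverted by $\ell$. In it, $\Delta^1/\partial\Delta^1 \to \Delta^0$ is an acyclic cofibration.

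Let $X$ be obtained from $\Cube^2$ by identifying the endpoints of the edge $\partial_{1,1}$. The map $X \to Q^2$ collapsing this loop is a pushout of $\Q(\Delta^1/\partial\Delta^1) \to \Q\Delta^0$, so it would be a weak equivalence in a right induced model structure. But every map $Q^2 \to X$ is a degenerate square, and so has at most two distinct vertices. Hence $\ell\int X \to \ell\int Q^2 = \Delta^2$ is not surjective.
\end{example}

\begin{thebibliography}{DKLS}

\bibitem[Bek]{Bek} T.~Beke, \emph{Sheafifiable homotopy model categories}, Math. Proc. Cambridge Philos. Soc. \textbf{129} (2000), 447--475.

\bibitem[CS]{CS} E.~Cavallo and C.~Sattler, \emph{Relative elegance and cartesian cubes with one connection}, arXiv:2211.14801.

\bibitem[Cis]{Cis} D.-C.~Cisinski, \emph{Les pr\'efaisceaux comme mod\`eles des types d'homotopie}, Ast\'erisque \textbf{308} (2006).

\bibitem[Doh1]{Doh1} B.~Doherty, \emph{Cubical models of higher categories without connections}, arXiv:2207.03636.

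\bibitem[Doh2]{Doh2} B.~Doherty, \emph{Symmetry in the cubical Joyal model structure}, arXiv:2409.13842.

\bibitem[DKLS]{DKLS} B.~Doherty, K.~Kapulkin, Z.~Lindsey, and C.~Sattler, \emph{Cubical models of $(\infty,1)$-categories}, Mem. Amer. Math. Soc. \textbf{297} (2024), arXiv:2005.04853.

\bibitem[DKM]{DKM} B.~Doherty, K.~Kapulkin, and Y.~Maehara, \emph{Equivalence of cubical and simplicial approaches to $(\infty,n)$-categories}, Adv. Math. \textbf{416} (2023), arXiv:2106.09428.

\bibitem[Fel1]{Fel1} M.~Feller, \emph{Generalizing quasi-categories via model structures on simplicial sets}, arXiv:2111.06512.

\bibitem[Fel2]{Fel2} M.~Feller, \emph{Quasi-2-Segal sets}, arXiv:2204.01910.

\bibitem[HR]{HR} P.~Hackney and M.~Rovelli, \emph{Induced model structures for higher categories}, arXiv:2102.01104.

\bibitem[HKRS]{HKRS} K.~Hess, M.~K\c{e}dziorek, E.~Riehl, and B.~Shipley, \emph{A necessary and sufficient condition for induced model structures}, J. Topol. \textbf{10} (2017), 324--369.

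\bibitem[Hir]{Hir} P.~S.~Hirschhorn, \emph{Model categories and their localizations}, Math. Surveys Monogr. \textbf{99}, Amer. Math. Soc., 2003.

\bibitem[Kan]{Kan} D.~M.~Kan, \emph{On c.s.s.\ complexes}, Amer. J. Math. \textbf{79} (1957), 449--476.

\bibitem[KLW]{KLW} K.~Kapulkin, Z.~Lindsey, and L.~Z.~Wong, \emph{A co-reflection of cubical sets into simplicial sets with applications to model structures}, New York J. Math. \textbf{25} (2019), 627--641, arXiv:1906.09203.

\bibitem[Lur]{Lur} J.~Lurie, \emph{Higher topos theory}, Ann. of Math. Stud. \textbf{170}, Princeton Univ. Press, 2009.

\end{thebibliography}

\end{document}
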